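# Stochastic Bäcklund transformations by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Connell showed that adding white noise to the conserved quantity in a Bäcklund transformation of the rank-one Toda or Calogero–Moser system produces the diffusion associated with the corresponding quantum system. His proofs rest on Kurtz's Markov mapping theorem and on asymptotics of special functions. We give one short proof of all the cases, which uses neither. The Girsanov density of the system is the kernel function times the Jacobian of a scalar ordinary differential equation, so the theorem becomes a substitution in a one-dimensional integral.

## 1. The theorem

Put
$$\partial_\pm=\partial_x\pm\partial_u,\qquad r=\frac{x+u}2,\qquad q=\frac{x-u}2 .$$
We consider four kernels $K>0$ on domains $D\subset\mathbb R^2$, each with a potential $V(x)$. They belong to the Toda system (T), the rational Calogero–Moser system (R), and the hyperbolic Calogero–Moser system (H1, H2).

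| Case | $D$ | $K(x,u)$ | $2V(x)$ | Parameters |
|---|---|---|---|---|
| T | $\mathbb R^2$ | $\exp(-\mu e^{-x}\cosh u)$ | $\mu^2e^{-2x}$ | $\mu>0,\ \lambda\in\mathbb R$ |
| R | $\lvert u\rvert<x$ | $\left(\dfrac{x^2-u^2}{x}\right)^{\mu}$ | $\dfrac{\mu(\mu+1)}{x^2}$ | $\mu\ge1,\ \lambda\in\mathbb R$ |
| H1 | $\lvert u\rvert<x$ | $\left(\dfrac{\sinh r\,\sinh q}{\sinh x}\right)^{\mu}$ | $\dfrac{\mu(\mu+1)}{\sinh^2x}$ | $\mu\ge1,\ \lambda\in\mathbb R$ |
| H2 | $x>0$ | $\left(\dfrac{\sinh x}{\cosh r\,\cosh q}\right)^{\mu}$ | $\dfrac{\mu(\mu-1)}{\sinh^2x}$ | $\mu\ge\frac12,\ \lvert\lambda\rvert<\mu$ |

Let $I=\mathbb R$ in case T and $I=(0,\infty)$ otherwise. For $x\in I$ define
$$\psi(x)=\int e^{\lambda u}K(x,u)\,du,\qquad \nu_x(du)=\frac{e^{\lambda u}K(x,u)}{\psi(x)}\,du,$$
where $u$ ranges over $\{u:(x,u)\in D\}$. Let $b=\partial_+\ln K$ and let $B$ be a standard Brownian motion. The *stochastic Bäcklund transformation* is the system
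$$dU=dB+\lambda\,dt,\qquad dX=dU+b(X,U)\,dt. \tag{1}$$

An equation with additive noise and smooth drift on an open set has a unique solution, pathwise and in law, up to its *lifetime*. This is the supremum of its exit times from compact subsets.

**Theorem.** *In each of the four cases the following hold.*

**(a)** *From every starting point in $D$, the solution of (1) has infinite lifetime.*

**(b)** *Let $\rho$ be any probability measure on $I$, and let $(X_0,U_0)$ be independent of $B$ with law $\rho(dx)\nu_x(du)$. Then $X$ is a diffusion in $I$ with generator*
$$L=\frac12\partial_x^2+\frac{\psi'}{\psi}\,\partial_x=\psi^{-1}\Big(\frac12\partial_x^2-V-\frac{\lambda^2}2\Big)\psi. \tag{2}$$
*Moreover, for each $t\ge0$ and each bounded or nonnegative Borel function $g$,*
$$E\big[g(U_t)\mid X_s,\ 0\le s\le t\big]=\int g\,d\nu_{X_t}\qquad\text{a.s.}$$

This contains the main results of O'Connell [8]: Theorems 2.2, 3.3 and 5.3, and the hyperbolic version asserted at the end of his Section 4. The statements there differ only in form:

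- They refer to a diffusion with generator $\frac12\partial_+^2+\lambda\partial_++b\,\partial_x$. This is the same as a weak solution of (1).
- The hyperbolic kernels carry a scale $\epsilon$. Passing to $(\epsilon X_{t/\epsilon^2},\epsilon U_{t/\epsilon^2})$ removes it and replaces $\lambda$ by $\lambda/\epsilon$.
- The semiclassical variants have noise $\mu^{-1/2}dB$. The time change $t\mapsto\mu t$ turns them into (1), with $\mu\lambda$ in place of $\lambda$.

### Previous proofs

The Toda case is due to Matsumoto and Yor [7] and Baudoin [1]. It is an exponential analogue of Pitman's $2M-X$ theorem. The Calogero–Moser cases are due to O'Connell [8], who took the kernel H2 from work of Hallnäs and Ruijsenaars.

O'Connell proves an intertwining relation between generators and applies Kurtz's Markov mapping theorem [6]. That theorem is a martingale-problem version of the Rogers–Pitman criterion [10], and it rests on uniqueness for filtered martingale problems. To apply it, O'Connell shows that the pair $(X,U)$ does not explode. He also classifies the boundaries of $L$, using Bessel and Legendre functions. I know of no other proof of the Calogero–Moser cases.

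For the Matsumoto–Yor process there are more recent proofs by Hérent [4] and by Chhaibi and Defosseux [2]. They prove a discrete-time theorem by a change of variables for a random walk with generalized inverse Gaussian steps, and then take a diffusion limit.

### What is new

The contribution is the proof. The lemma in Section 2 computes the joint law of $(X_s)_{s\le t}$ and $U_t$ directly, in continuous time. It needs no criterion for Markov functions, no uniqueness theorem for a filtering or forward equation, and no discrete approximation. Non-explosion of the $L$-diffusion is one of its conclusions, so special functions and the boundary classification of $L$ are not needed either. The proof also covers the endpoint $\mu=\frac12$ in case H2, which [8, Theorem 5.3] excludes.

Averaging a Girsanov density over a hidden variable is the idea of the Kallianpur–Striebel formula [5]. A related device, integrating such densities over a marked point carried by a flow, is used for the Schramm–Loewner evolution; see Zhan [11]. The identities (8) and (9) below appear in [8] and are reproved here.

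Apart from Itô's formula and Girsanov's theorem with bounded integrand, we use two textbook facts.

* **Flows** [3, Ch. V]. Let $f(s,z)$ and $\partial_zf(s,z)$ be continuous on an open set, and let $\phi_s(z)$ solve $\dot\phi_s=f(s,\phi_s)$ with $\phi_0=z$. The set of $z$ for which the solution exists on $[0,t]$ is open. On it, $\phi_t$ is injective and $C^1$, with $\phi_t'(z)=\exp\int_0^t\partial_zf(s,\phi_s(z))\,ds$.
* **Bessel processes** [9, Ch. XI, §1]. For $a\ge\frac12$, the solution of $dY=dB+(a/Y)\,dt$ in $(0,\infty)$ has infinite lifetime.

## 2. The change of variables

Let $I$ be an open interval and $G\subset I\times\mathbb R$ an open set. Let $\beta:I\to\mathbb R$, $v:G\to\mathbb R$ and $p:G\to(0,\infty)$ be smooth, and set $p=0$ off $G$. Write $L=\frac12\partial_x^2+\beta(x)\partial_x$.

**Lemma.** *Suppose that $p(x,\cdot)$ is a probability density for every $x\in I$, and that*
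$$Lp+\partial_z(vp)=0\quad\text{on }G. \tag{3}$$
*Fix $x\in I$. Let $(X,Z)$ solve*
$$dX=dB+\big(\beta(X)+\partial_x\ln p(X,Z)\big)dt,\qquad dZ=v(X,Z)\,dt \tag{4}$$
*with $X_0=x$ and $Z_0\sim p(x,z)\,dz$, and suppose its lifetime in $G$ is a.s. infinite. Let $\xi$ solve $d\xi=dW+\beta(\xi)\,dt$ with $\xi_0=x$, where $W$ is a Brownian motion.*

*Then $\xi$ has infinite lifetime in $I$. For all $t\ge0$ and all Borel $F\ge0$ on $C([0,t])\times\mathbb R$,*
$$E\,F(X,Z_t)=E\int F(\xi,w)\,p(\xi_t,w)\,dw. \tag{5}$$

**Proof.** For each path of $\xi$, solve the ordinary differential equation
$$\dot\phi_s(z)=v(\xi_s,\phi_s(z)),\qquad \phi_0(z)=z .$$
Let $O$ be the random open set of $z$ for which $(\xi_s,\phi_s(z))$ is defined and in $G$ for all $s\le t$. It is empty if the lifetime of $\xi$ is at most $t$. Solutions depend continuously on $z$ and on the path, so everything below is jointly measurable.

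Fix $z$ with $(x,z)\in G$. Up to the lifetime of $(\xi,\phi(z))$, put
$$M_s=\frac{p(\xi_s,\phi_s(z))\,\phi_s'(z)}{p(x,z)} .$$
Since $d\phi'_s=(\partial_zv)\,\phi'_s\,ds$, Itô's formula and (3) give
$$\frac{dM}{M}=\frac{\partial_xp}{p}\,dW+\frac{Lp+v\,\partial_zp+p\,\partial_zv}{p}\,ds=\partial_x\ln p\;dW .$$

Exhaust $G$ by an increasing sequence of relatively compact open sets containing $(x,z)$. Write $\tau_n$ for the exit time of either pair from the $n$-th set. Before $\tau_n$ the integrand $\partial_x\ln p$ is bounded. By Girsanov's theorem, under the probability weighted by $M_{t\wedge\tau_n}$, the pair $(\xi,\phi(z))$ solves (4) up to time $t\wedge\tau_n$. Uniqueness in law gives
$$E_{x,z}\big[F(X,Z_t);\,t<\tau_n\big]=E\big[F(\xi,\phi_t(z))\,M_t;\,t<\tau_n\big], \tag{6}$$
where $E_{x,z}$ refers to (4) started at $(x,z)$.

Let $n\to\infty$ in (6). On the right, the events increase to $\{z\in O\}$. On the left, for almost every $z$, they increase to an event of probability one. Multiply by $p(x,z)$, integrate over $z$ using Tonelli's theorem, and substitute $w=\phi_t(z)$:
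$$
\begin{aligned}
E\,F(X,Z_t)&=E\int_{O}F(\xi,\phi_t(z))\,p(\xi_t,\phi_t(z))\,\phi_t'(z)\,dz\\
&=E\int_{\phi_t(O)}F(\xi,w)\,p(\xi_t,w)\,dw .
\end{aligned}\tag{7}
$$

Now take $F=1$. The random variable $\int_{\phi_t(O)}p(\xi_t,w)\,dw$ is at most $1$ and has mean $1$, so it equals $1$ almost surely. In particular $O$ is nonempty, so $\xi$ is alive at time $t$. Also $\phi_t(O)$ carries all the mass of $p(\xi_t,\cdot)$, so (7) is (5). ∎

The last step spares us from determining the domain or the range of the flow, which need not be defined for every $z$.

## 3. Proof of the theorem

It remains to check the hypotheses of the lemma for $Z=X-U$.

### Step 1. The kernel equation

We claim that
$$\partial_-\partial_+K=2VK. \tag{8}$$
In the coordinates $(r,q)$ we have $\partial_+=\partial_r$, $\partial_-=\partial_q$ and $x=r+q$. Each $K$ is symmetric in $r$ and $q$, so $\bar b=\partial_q\ln K$ is $b$ with $r$ and $q$ exchanged. Since $\partial_q\partial_rK=(b\bar b+\partial_qb)K$, equation (8) follows by adding the last two columns of this table.

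| Case | $b$ | $b\bar b$ | $\partial_qb$ |
|---|---|---|---|
| T | $\mu e^{-2r}$ | $\mu^2e^{-2x}$ | $0$ |
| R | $\mu\Big(\dfrac1r-\dfrac1x\Big)=\dfrac{\mu q}{rx}$ | $\dfrac{\mu^2}{x^2}$ | $\dfrac{\mu}{x^2}$ |
| H1 | $\mu(\coth r-\coth x)=\dfrac{\mu\sinh q}{\sinh r\,\sinh x}$ | $\dfrac{\mu^2}{\sinh^2x}$ | $\dfrac{\mu}{\sinh^2x}$ |
| H2 | $\mu(\coth x-\tanh r)=\dfrac{\mu\cosh q}{\cosh r\,\sinh x}$ | $\dfrac{\mu^2}{\sinh^2x}$ | $-\dfrac{\mu}{\sinh^2x}$ |

### Step 2. The eigenfunction

Let $\chi(x)=\int e^{\lambda u}\,\partial_+K\,du$. Substituting $u=x-z$ and $u=y-x$ respectively gives
$$e^{-\lambda x}\psi(x)=\int e^{-\lambda z}K(x,x-z)\,dz,\qquad e^{\lambda x}\chi(x)=\int e^{\lambda y}(\partial_+K)(x,y-x)\,dy .$$
Differentiating in $x$ and using (8), we get $\psi'-\lambda\psi=\chi$ and $\chi'+\lambda\chi=2V\psi$. Hence
$$\psi''=(2V+\lambda^2)\psi. \tag{9}$$
So $\psi$ is smooth, and the two expressions in (2) agree.

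The differentiations are justified as follows.

* In cases T and H2, the functions $e^{\lambda u}K$ and $e^{\lambda u}\partial_+K=e^{\lambda u}bK$ decay at least exponentially in $|u|$, locally uniformly in $x$. For H2 this holds because $2\cosh r\cosh q=\cosh x+\cosh u$, $|\lambda|<\mu$, and $0<b<\mu(\coth x+1)$. Dominated convergence applies.
* In cases R and H1, $K$ is $r^\mu q^\mu$ times a smooth function on $\{x>0\}$. As $\mu\ge1$, the functions $K$, $\partial_rK$ and $\partial_q\partial_rK$ are continuous up to $u=\pm x$, so Leibniz's rule applies. Both integrals run over $(0,2x)$. The moving endpoints contribute nothing, because $K=0$ at $r=0$ and $\partial_rK=0$ at $q=0$.

### Step 3. Proof of (a)

Fix a starting point in $D$ and let $\zeta$ be the lifetime. The process $U$ is a Brownian motion with drift, so it is bounded on bounded time intervals. In case T,
$$e^{X_t-U_t}=e^{X_0-U_0}+\mu\int_0^te^{-2U_s}\,ds,$$
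so $\zeta=\infty$.

In cases R and H1 put $Y=(X+U)/2$ and $a=\mu/2$. Here $X-U$ increases, because $b>0$, so $X\ge(X_0-U_0)/2>0$. In case H2 put $Y=X$ and $a=\mu$. In all three cases $a\ge\frac12$. The table in Step 1 and the bound $0<\coth y-1/y<1$ give
$$dY=dB+\Big(\frac aY+c_t\Big)dt,\qquad t<\zeta,$$
where $c$ is adapted and bounded by a constant. Set $c_t=0$ for $t\ge\zeta$.

Fix $T<\infty$. By Girsanov's theorem, $B+\int_0^\cdot c_s\,ds$ is a Brownian motion on $[0,T]$ under an equivalent probability. On $[0,\zeta\wedge T)$ the process $Y$ agrees with the Bessel process driven by this Brownian motion, so it stays in a compact subset of $(0,\infty)$. On the same interval $U$ is bounded and $X-U\ge X_0-U_0$. Hence $(X,U)$ stays in a compact subset of $D$, and $\zeta>T$ almost surely.

### Step 4. Proof of (b)

Use the coordinates $(x,z)$ with $z=x-u$, and let $G$ be the image of $D$. Set
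$$\beta=\frac{\psi'}{\psi},\qquad v=b,\qquad p=\frac{e^{\lambda u}K}{\psi}.$$
Each $p(x,\cdot)$ is a probability density. Differentiation in $x$ at fixed $z$ is $\partial_+$, and $\partial_z=-\partial_u$. Thus the drift of $X$ in (4) is $\beta+\partial_+\ln p=\lambda+b$, and (4) is exactly (1) with $Z=X-U$.

By the second expression in (2), and because $bK=\partial_+K$,
$$
\begin{aligned}
\psi\,Lp&=e^{\lambda u}\big(\tfrac12\partial_+^2K+\lambda\,\partial_+K-VK\big),\\
\psi\,\partial_z(vp)&=-e^{\lambda u}\big(\partial_u\partial_+K+\lambda\,\partial_+K\big).
\end{aligned}
$$
Since $\partial_+-2\partial_u=\partial_-$, the sum is $e^{\lambda u}\big(\tfrac12\partial_-\partial_+K-VK\big)$, which vanishes by (8). So (3) holds. By (a), the lemma applies for every $x\in I$.

Integrate (5) against $\rho(dx)$. Taking $F$ to depend only on the path shows that $X$ has the law of $\xi$, the diffusion with generator $L$ and initial law $\rho$. For general $F$, the identity then says that the conditional density of $Z_t$ given $(X_s)_{s\le t}$ is $p(X_t,\cdot)$. Equivalently, the conditional law of $U_t=X_t-Z_t$ is $\nu_{X_t}$. ∎

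## References

1. F. Baudoin, Further exponential generalization of Pitman's $2M-X$ theorem, *Electron. Commun. Probab.* **7** (2002), 37–46.
2. R. Chhaibi and M. Defosseux, Matsumoto–Yor processes on Jordan algebras, arXiv:2412.06701.
3. P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.
4. C. Hérent, A discrete-time Matsumoto–Yor theorem, arXiv:2409.01044.
5. G. Kallianpur and C. Striebel, Estimation of stochastic systems: arbitrary system process with additive white noise observation errors, *Ann. Math. Statist.* **39** (1968), 785–801.
6. T. G. Kurtz, Martingale problems for conditional distributions of Markov processes, *Electron. J. Probab.* **3** (1998), no. 9.
7. H. Matsumoto and M. Yor, An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals, I and II, *Nagoya Math. J.* **159** (2000), 125–166, and **162** (2001), 65–86.
8. N. O'Connell, Stochastic Bäcklund transformations, arXiv:1403.5709.
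9. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
10. L. C. G. Rogers and J. W. Pitman, Markov functions, *Ann. Probab.* **9** (1981), 573–582.
11. D. Zhan, Decomposition of Schramm–Loewner evolution along its curve, arXiv:1509.05015.
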